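\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\mathop{\mathrm{sign}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{One-Bit Sensing of Approximately Sparse Signals:\\ The Optimal Exponent and a Tree Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
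\maketitle

\begin{abstract}
One-bit compressed sensing recovers a unit vector $x\in\RR^n$ from the signs of $m$ linear measurements chosen in advance. For the standard class of approximately sparse signals, $\|x\|_1\le\sqrt k$, the best known uniform error decays like $(k/m)^{1/3}$, up to logarithms, and Gaussian measurements cannot do better. Unquantized measurements achieve $(k/m)^{1/2}$. We show that this gap is not caused by quantization. (1) We construct a measurement matrix with $O\big(k\eps^{-2}\log(n/\eps)\log^5(k/\eps)\big)$ rows whose signs determine every signal in the class to within Euclidean distance $\eps$. (2) Together with the classical width lower bound, this determines the minimax error for $m\le n/2$ up to logarithmic factors: the optimal exponent is $1/2$. (3) A single linear program attains this error, and with affine thresholds the norm of the signal is recovered as well.
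\end{abstract}

\section{Introduction}

Compressed sensing reconstructs a high-dimensional signal from few linear measurements. Since signals are seldom exactly sparse, the usual model is
\begin{equation}\label{eq:K}
K=K_{n,k}:=\{x\in\RR^n:\ \|x\|_2=1,\ \|x\|_1\le\sqrt k\},
\end{equation}
which contains all $k$-sparse unit vectors and allows a tail. For real-valued measurements, the best worst-case error is of order $\sqrt{k\log(en/m)/m}$, by the work of Kashin and of Garnaev and Gluskin \cite{kashin,gg}.

In one-bit compressed sensing \cite{bb}, only the vector
\begin{equation}\label{eq:model}
y=\sign(Ax),\qquad A\in\RR^{m\times n},
\end{equation}
is observed. The matrix is fixed before the signal is seen, and each bit is produced by a single comparison. Geometrically, the rows of $A$ cut $K$ into cells, and the worst-case error is, within a factor of two, the largest diameter of a cell.

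How fast can this diameter decay with $m$? The question goes back to Plan and Vershynin \cite{pv13}, who gave the first guarantee on $K$. Later work has raised the exponent of $k/m$ from $1/5$ to $1/3$, while the lower bound for general matrices has stayed at $1/2$. We close this gap.

\medskip\noindent{\bf Recent Work.}
We suppress logarithms in this paragraph. Plan and Vershynin proved that $m\approx k\eps^{-5}$ Gaussian measurements and a linear program give error $\eps$ on $K$ \cite{pv13}, and then that $k\eps^{-4}$ measurements give cells of diameter $\eps$ \cite{pv14}. Oymak and Recht \cite{or} improved this to $k\eps^{-3}$. Dirksen and Mendelson \cite{dm} obtained the same power for non-Gaussian rows with random thresholds, and Chen and Yuan \cite{cy} attained it by projected gradient descent. To our knowledge, $k\eps^{-3}$ is the best bound previously known for any nonadaptive matrix. It is sharp for Gaussian matrices (Proposition~\ref{prop:gauss}). We recall a 2026 preprint of Chen, Mazumdar and Yuan \cite{cmy} that proves this for sub-Gaussian ensembles; we cite it from memory and do not use it. A related cubic obstruction appears in \cite{dms}.

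Faster rates are known in other models. For exactly sparse signals, $m\approx k/\eps$ is necessary and sufficient \cite{jlbb,abk}. Faster decay is also possible with adaptive thresholds \cite{bfnpw} or with quantizers that have memory \cite{swy}. Sparse and hash-based one-bit designs have been used for exactly sparse signals \cite{gnjn} and for guarantees that hold for one fixed signal at a time \cite{nakos}.

Our majority argument over blocks parallels an idea that Yi, Caramanis and Price \cite{ycp} proposed for a different problem, binary embedding. They divide the sign measurements into independent blocks. Rows within a block may be strongly dependent, and random column signs allow a moment estimate for each block. It is enough that a majority of blocks be accurate, and independence between blocks makes this exponentially likely. They wanted dependent rows for speed. We use them for accuracy: the rows of one of our blocks satisfy linear relations, so that bits which are informative can replace bits which are saturated. We use none of the theorems of \cite{ycp}; in particular, the error in the analysis of their Toeplitz blocks, pointed out in \cite{ds}, does not affect us. Our blocks are built from the signed hashing of CountSketch \cite{ccf}. Dyadic trees of counters appear in \cite{cm}, and hashing at many scales for uniform recovery appears in \cite{gstv}.

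\medskip\noindent{\bf Contributions.}
\begin{enumerate}
\item We give a nonadaptive matrix with $O\big(k\eps^{-2}\log(n/\eps)\log^5(k/\eps)\big)$ rows for which every cell of $K$ has diameter at most $\eps$ (Theorem~\ref{thm:main}). This saves a factor $1/\eps$ over earlier bounds, up to logarithms.
\item We deduce that the minimax error for $m\le n/2$ is $(k/m)^{1/2}$ up to logarithmic factors (Corollary~\ref{cor:rate}). On $K$, signs are thus almost as informative as real numbers. The exact logarithmic factor remains open.
\item We show that the linear program of \cite{pv13} can be adapted to our matrix, and we extend the result to signals of unknown norm (Section~\ref{sec:decode}).
\end{enumerate}

\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis. Logarithms are natural, and $\sign(0)=1$. The $j$th largest of $|u_1|,\dots,|u_n|$ is $u^*(j)$, with $u^*(j)=0$ for $j>n$. The letters $c,C,C_1,C_2$ denote positive absolute constants, and $f\lesssim g$ means $f\le Cg$. Throughout, $1\le k\le n$ are integers and $0<\eps\le1/2$.

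\section{Organization, Problem Setup and Preliminaries}

This section defines the problem and explains why Gaussian measurements stop at the exponent $1/3$. Section~\ref{sec:lower} recalls the lower bound that holds for all matrices. Section~\ref{sec:design} describes the new matrix and its guarantee, and Section~\ref{sec:decode} treats decoding. The main proofs are in Section~\ref{sec:proofs}, and two auxiliary proofs are in the appendix.

\subsection{Problem Setup}

\begin{definition}[Separation and minimax diameter]
A row $a$ \emph{separates} $x$ and $x'$ if $\ip ax\ip a{x'}<0$. A family of rows separates them if one of its members does. The minimax cell diameter is
\[
\Delta(m,n,k):=\inf_{A\in\RR^{m\times n}}\ \sup\{\|x-x'\|_2:\ x,x'\in K,\ \sign(Ax)=\sign(Ax')\}.
\]
\end{definition}

Two points with the same signs are not separated. The optimal worst-case error of any decoder lies between $\Delta/2$ and $\Delta$.

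We will use the convex set $\bar K:=\{u:\|u\|_2\le1,\ \|u\|_1\le\sqrt k\}$ and the decreasing function
\[
R(j):=\min\{1/\sqrt j,\ \sqrt k/j\}.
\]
For $u\in\bar K$, $j\ge1$ and $b\ge1$,
\begin{equation}\label{eq:R}
u^*(1)+\dots+u^*(j)\le jR(j),\qquad u^*(j)\le R(j),\qquad R(j)\le b\,R(bj).
\end{equation}

\subsection{Gaussian Measurements}

Only about an $\eps$ fraction of Gaussian hyperplanes pass within $\eps$ of a given signal. On the other hand, $K$ allows perturbations of size $\eps$ in about $k/\eps^2$ directions. Comparing these two numbers gives the following statement, for which we claim no novelty.

\begin{proposition}\label{prop:gauss}
Let $k\ge4$, $n\ge k/\eps^2$ and $m\sqrt{2\log(20m)}\le k/(80\eps^3)$. If $A$ has independent $\mathcal N(0,1)$ entries, then with probability at least $0.8$ there are $x,x'\in K$ with $\sign(Ax)=\sign(Ax')$ and $\|x-x'\|_2\ge\eps$.
\end{proposition}
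\begin{proof}
The argument is given in Appendix~\ref{app:gauss}.
\end{proof}

\section{Main Results}

\subsection{Lower Bound}\label{sec:lower}

Signs carry no more information than the measurements themselves, so the classical bound applies. We use the following form of the Garnaev--Gluskin theorem \cite{gg,fpru}: if $1\le m<n$, every subspace of $\RR^n$ of codimension at most $m$ contains $z\ne0$ with
\[
\|z\|_2\ge c\min\Big\{1,\sqrt{\log(en/m)/m}\Big\}\,\|z\|_1.
\]

\begin{proposition}\label{prop:lower}
If $k\ge4$ and $m\le n/2$, then $\Delta(m,n,k)\ge c\min\{1,\sqrt{k\log(en/m)/m}\}$.
\end{proposition}
\begin{proof}
Apply the theorem to $\{z:Az=0,\ z_1=0\}$, and scale $z$ so that $\max\{\|z\|_2,\,2\|z\|_1/\sqrt k\}=1$. The two vectors $(e_1\pm z)/\sqrt{1+\|z\|_2^2}$ lie in $K$, have the same image under $A$, and are at distance at least $\|z\|_2$.
\end{proof}

\subsection{A Design with the Optimal Exponent}\label{sec:design}

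\subsubsection{Method}

Suppose first that measurements could be compared with fixed thresholds, and consider a signal of $\ell_1$ norm one. To estimate a coordinate $x_i$ to within $\eps$, we can hash the coordinates into $1/\eps$ buckets and read the sum in the bucket of $i$ to precision $\eps$. About $1/\eps$ hash functions are needed to make this work for all signals. Any bucket might contain a large coordinate, so each needs $1/\eps$ thresholds. The total is again $\eps^{-3}$.

Now arrange the buckets as the leaves of a binary tree, and measure every node. On a level with $B$ nodes, give each node thresholds only up to about $1/B$. A whole level then costs $1/\eps$ thresholds. If $x_i$ is large, the measurements along the path to $i$ are saturated. But
\begin{equation}\label{eq:tel}
\text{leaf}\ =\ \text{root}\ -\ \sum\ \text{siblings of the nodes on the path},
\end{equation}
and the siblings do not contain $i$. They are typically small enough to be read accurately. So a tree costs about $1/\eps$ thresholds, and the total drops to about $\eps^{-2}$.

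The full construction adds two things. To control the Euclidean error, we use a separate family of blocks for each dyadic rank $t$ of the error vector. Since \eqref{eq:model} has no thresholds, we compare each node with a random \emph{reference} measurement, and we calibrate the references against one another.

\medskip\noindent{\bf Comparators.}
For $a,g\in\RR^n$, a step $\delta>0$ and a range $\rho>0$, let
\[
\cQ(a,g;\delta,\rho):=\{a-j\delta g:\ j\in\mathbb Z,\ |j|\le\rho/\delta+1\}.
\]
This family has at most $2\rho/\delta+3$ rows.

\medskip\noindent{\bf Parameters.}
Fix $\gamma=10^{-3}$, $\beta=512$ and $M=2\gamma^{-2}$.
\begin{itemize}
\item Let $s$ be the least power of two with $s\ge16M^2k/\eps^2$, and put $L=1+\log_2s$. A \emph{scale} is a power of two $t$ with $1\le t\le\min\{s,n\}$. Its target accuracy is $\zeta_t=\eps/(4\sqrt{tL})$.
\item Let $B_t$ be the least power of two with $B_t\ge\beta t$ and $560M\,R(B_t)\le\zeta_t$. The \emph{levels} at scale $t$ are $B=\beta t,2\beta t,\dots,B_t$. Let $D$ be the largest number of levels at any scale.
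\item Put $\lambda=\log(400nLD)$ and $\kappa_t=\max\{k,B_t\}$. There are $G=\lceil C_1k\lambda\rceil$ references, and $d_t=\lceil C_2\kappa_t\lambda/t\rceil$ blocks at scale $t$. We choose $C_1$ large, and then $C_2$ large in terms of $C_1$.
\item Put $\Lambda=21\beta D$, $\delta_t=\gamma\zeta_t/(4D)$ and $\delta_0=\gamma^4\zeta_1/(4D\Lambda)$.
\end{itemize}

\noindent{\bf Blocks.}
A block $h\in[d_t]$ at scale $t$ assigns to every $j\in[n]$ a uniform binary string of length $\log_2B_t$ and a uniform sign $\sigma_h(j)$. All these choices are independent, across coordinates, blocks and scales. A \emph{node} of level $B$ is a binary string $w$ of length $\log_2B$. It \emph{contains} the coordinates whose string begins with $w$, and its vector is
\[
a_{h,w}:=\sum_{j\text{ in }w}\sigma_h(j)e_j .
\]
Nodes of level $\beta t$ are \emph{roots}, and nodes of level $B_t$ are \emph{leaves}. The vector of a node that is not a leaf is the sum of the vectors of its two children.

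We assign indices in $[G]$ cyclically to the $d_t\beta t\ge G$ roots at scale $t$. Each index is then used by at most $2d_t\beta t/G$ roots. Every node inherits the index $p(h,w)$ of its root.

\begin{algorithm}[ht]
\caption{Tree design}\label{alg:tree}
\begin{algorithmic}[1]
\REQUIRE Dimension $n$, sparsity $k$, accuracy $\eps$.
\STATE \emph{Part I: references.} Draw independent $g_1,\dots,g_G\sim\mathcal N(0,I_n)$, and include them as rows.
\STATE Draw $\lceil4G/\gamma^2\rceil$ independent uniform pairs $(p,q)\in[G]^2$. For each, include $\cQ(g_p,g_q;\delta_0,\gamma^{-2})$.
\STATE \emph{Part II: blocks.}
\FOR{each scale $t$, block $h\in[d_t]$, level $B$ and node $w$ of level $B$}
\STATE Include $\cQ\big(a_{h,w},\,g_{p(h,w)};\ \delta_t,\ \Lambda R(B)/\gamma\big)$.
\ENDFOR
\ENSURE The matrix $A$ formed by all included rows.
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis}

A comparator reads a ratio, provided that the ratio is within its range.

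\begin{lemma}\label{lem:comp}
Suppose that $\ip gx\ip g{x'}>0$ and that $\cQ(a,g;\delta,\rho)$ does not separate $x$ and $x'$. Put $\theta=\ip ax/\ip gx$ and $\theta'=\ip a{x'}/\ip g{x'}$. If $|\theta|\le\rho$, then $|\theta-\theta'|\le\delta$.
\end{lemma}
\begin{proof}
Otherwise some multiple $j\delta$ lies strictly between $\theta$ and $\theta'$ and within $\delta$ of $\theta$. Then $|j|\le\rho/\delta+1$, and the row $a-j\delta g$ separates $x$ and $x'$.
\end{proof}

Part I allows most references to act as fixed thresholds, up to one common unknown factor $\mu$.

\begin{lemma}[Calibration]\label{lem:cal}
With probability at least $0.97$, Part I has the following properties.
\begin{enumerate}
\item[(a)] The average $\frac1G\sum_p|\ip{g_p}u|$ is at most $1$ for all $u\in\bar K$, and at least $1/2$ for all $u\in K$.
\item[(b)] Let $x,x'\in K$ be any two points not separated by Part I. There are $\mu\in[\gamma^2,\gamma^{-2}]$ and $\cB\subseteq[G]$ with $|\cB|\le12\gamma G$ such that the following holds for all $p\notin\cB$ and all $a,\delta,\rho$. If $\cQ(a,g_p;\delta,\rho)$ does not separate $x$ and $x'$, and $|\ip ax|\le\gamma\rho$, then
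\begin{equation}\label{eq:read}
|\ip a{x'-\mu x}|\le\delta/\gamma+\gamma^{-4}\delta_0\,|\ip ax| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The proof is in Section~\ref{sec:cal}.
\end{proof}

Next consider Part II. For a coordinate $i$, a block $h$ and a level $B$, define the \emph{interference}
\[
I_B(i,h;u):=\sum_{j}\sigma_h(j)u_j ,
\]
where $j$ ranges over the coordinates other than $i$ in the level-$B$ node that contains $i$. The next lemma bounds its first moment, uniformly over all signals and all sets of coordinates.

\begin{lemma}[Most blocks are accurate]\label{lem:blocks}
With probability at least $0.99$, the following hold for every scale $t$ and every $T\subseteq[n]$ with $|T|=t$. Write $d=d_t$.
\begin{enumerate}
\item[(a)] For every $\cB\subseteq[G]$ with $|\cB|\le12\gamma G$, there are at most $td/20$ pairs $(i,h)\in T\times[d]$ for which the root containing $i$ in block $h$ has its index in $\cB$.
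\item[(b)] For every $u\in\bar K$ there is $\cP(u)\subseteq T\times[d]$, missing at most $td/20$ pairs, such that at every level $B$,
\[
\sum_{(i,h)\in\cP(u)}|I_B(i,h;u)|\le14\,td\,R(B).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The proof is in Section~\ref{sec:blocks}.
\end{proof}

These lemmas and the identity \eqref{eq:tel} give our main result.

\begin{theorem}\label{thm:main}
The matrix of Algorithm~\ref{alg:tree} has
\[
m\le C\,\frac{k}{\eps^2}\,\log\frac{2n}{\eps}\,\log^5\frac{2k}{\eps}
\]
rows. With probability at least $0.9$, it separates every pair $x,x'\in K$ with $\|x-x'\|_2>\eps$.
\end{theorem}
\begin{proof}
The proof is in Section~\ref{sec:mainproof}.
\end{proof}

\begin{corollary}\label{cor:rate}
For $k\ge4$ and $2\le m\le n/2$,
\[
c\min\bigg\{1,\sqrt{\frac{k\log(en/m)}{m}}\bigg\}\ \le\ \Delta(m,n,k)\ \le\ C\sqrt{\frac{k\log n\,\log^5m}{m}} .
\]
\end{corollary}
\begin{proof}
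The lower bound is Proposition~\ref{prop:lower}. Put $\eps=C'\sqrt{k\log n\log^5m/m}$ for a large constant $C'$. If $\eps>1/2$, use $\Delta\le2$. Otherwise $k\le m$ and $1/\eps\le\sqrt m$, so Theorem~\ref{thm:main} needs at most $m$ rows. Pad the matrix with zero rows.
\end{proof}

\begin{remark}
(1) When $n\ge m^{1+c}$ and $m\ge k\log n$, the two bounds differ by a factor $O(\log^{5/2}m)$. We do not know which logarithms are necessary. Theorem~\ref{thm:main} improves on the bounds of \cite{or,cy} once $1/\eps$ exceeds a fixed power of $\log k$; for constant $\eps$, Gaussian rows remain better. (2) By Proposition~\ref{prop:gauss}, the improvement cannot be obtained from a finer analysis of Gaussian rows. (3) The theorem concerns noiseless signs, and its constants have not been optimized.
\end{remark}

\subsection{Decoding and Signals of Unknown Norm}\label{sec:decode}

Let $a_1,\dots,a_m$ be the rows of $A$, ordered so that $a_p=g_p$ for $p\le G$. Following \cite{pv13}, but normalizing with the references only, consider the linear program
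\begin{equation}\label{eq:lp}
\min\|u\|_1\quad\text{subject to}\quad y_r\ip{a_r}u\ge0\ \ (r\in[m]),\qquad\frac1G\sum_{p\le G}y_p\ip{g_p}u=1 .
\end{equation}

\begin{corollary}\label{cor:lp}
Run Algorithm~\ref{alg:tree} with sparsity $k'=\min\{9k,n\}$. With probability at least $0.9$, for every $x\in K_{n,k}$ and $y=\sign(Ax)$, every solution $u$ of \eqref{eq:lp} satisfies $\big\|u/\|u\|_2-x\big\|_2\le\eps$.
\end{corollary}

The lifting of \cite{ksw} gives a version with thresholds.

\begin{corollary}\label{cor:affine}
There are $O\big(k\eps^{-2}\log(2n/\eps)\log^5(2k/\eps)\big)$ affine functions on $\RR^n$ whose signs determine every $u\in\bar K$ to within Euclidean distance $\eps$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. For $k=1$, the second says that the unit ball of $\ell_1^n$ can be cut into cells of diameter $\eps$ by $\eps^{-2}$ hyperplanes, up to logarithmic factors.

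\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Calibration Lemma (Lemma~\ref{lem:cal})}\label{sec:cal}

\noindent{\bf Most references have moderate size.}
Let $\phi:\RR\to\RR$ be $1$-Lipschitz and let $g\sim\mathcal N(0,I_n)$. Symmetrization and the contraction principle \cite[Theorem~4.12]{lt} give
\[
\EE\sup_{u\in\bar K}\Big|\frac1G\sum_p\phi(\ip{g_p}u)-\EE\phi(\ip gu)\Big|
\le\frac4{\sqrt G}\,\EE\sup_{u\in\bar K}|\ip gu|\le4\sqrt{\frac{2k\log(2n)}G}.
\]
For large $C_1$, this is at most $\gamma^2/100$. Apply it to $\phi_1(r)=|r|$ and to $\phi_2(r)=\max\{0,2\gamma-|r|\}$. By Markov's inequality, both suprema are at most $\gamma^2$ with probability at least $0.98$. Since $\EE|\ip gu|=\sqrt{2/\pi}\,\|u\|_2$, part (a) follows.

Call $p$ \emph{regular} for $x\in K$ if $\gamma\le|\ip{g_p}x|\le1/\gamma$. By (a), at most $\gamma G$ indices violate the upper bound. We have $\EE\phi_2(\ip gx)\le4\gamma^2/\sqrt{2\pi}\le2\gamma^2$, and $\phi_2\ge\gamma$ on $[-\gamma,\gamma]$. Hence at most $3\gamma G$ indices violate the lower bound. So all but $4\gamma G$ indices are regular for $x$.

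\medskip\noindent{\bf The sampled pairs join any two large sets.}
Fix $U,V\subseteq[G]$, each of size at least $\gamma G$. The probability that no sampled pair lies in $U\times V$ is at most $(1-\gamma^2)^{4G/\gamma^2}\le e^{-4G}$. There are at most $4^G$ choices of $(U,V)$. Thus, with probability at least $0.99$, every such product contains a sampled pair.

\medskip\noindent{\bf The common factor.}
Let $x,x'\in K$ be points not separated by Part I. All but $8\gamma G$ indices are regular for both. For such an index $p$, the row $g_p$ does not separate the two points, so
\[
\mu_p:=\ip{g_p}{x'}/\ip{g_p}x\in[\gamma^2,\gamma^{-2}].
\]
Suppose that $(p,q)$ is a sampled pair of such indices. The ratio $\theta=\ip{g_p}x/\ip{g_q}x$ satisfies $\gamma^2\le|\theta|\le\gamma^{-2}$, and the corresponding ratio for $x'$ is $\theta\mu_p/\mu_q$. Lemma~\ref{lem:comp} gives $|\mu_p/\mu_q-1|\le\gamma^{-2}\delta_0$. Hence $|\mu_p-\mu_q|\le\gamma^{-4}\delta_0$.

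Sort these indices by $\mu_p$. Let $U$ be the first $\lceil\gamma G\rceil$ and $V$ the last $\lceil\gamma G\rceil$. Some sampled pair lies in $U\times V$, so the values $\mu_p$ of all remaining indices lie in an interval of length $\gamma^{-4}\delta_0$. Let $\mu$ be one of these values. Let $\cB$ consist of $U$, $V$ and the indices that are not regular for both points. Then $|\cB|\le12\gamma G$.

Finally, let $p\notin\cB$ and $|\ip ax|\le\gamma\rho$. Then $|\ip ax/\ip{g_p}x|\le\rho$. Multiplying the conclusion of Lemma~\ref{lem:comp} by $|\ip{g_p}{x'}|\le1/\gamma$ yields
\[
|\ip a{x'}-\mu_p\ip ax|\le\delta/\gamma .
\]
Since $|\mu_p-\mu|\le\gamma^{-4}\delta_0$, this implies \eqref{eq:read}.\qed

\subsection{Proof of the Block Lemma (Lemma~\ref{lem:blocks})}\label{sec:blocks}

We use a simple Chernoff bound. Let $X$ be a sum of indicators whose conditional probabilities, given the preceding indicators, are bounded by constants with sum $\nu$. Then $\EE2^X\le e^\nu$, so for $r\ge0$,
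\begin{equation}\label{eq:chernoff}
\Pr\{X\ge1.5(\nu+r)\}\le e^{-r}.
\end{equation}

Fix a scale $t$ and a set $T$ of size $t$. Write $d=d_t$ and $\kappa=\kappa_t$. At every level $B$ we have
\begin{equation}\label{eq:budget}
td\ge C_2\kappa\lambda,\qquad\kappa\ge k,\qquad\kappa\ge B\ge t .
\end{equation}
We establish four events. Each fails with probability at most $e^{-t\lambda}$; for the last two, this is the bound for one level.

\medskip\noindent{\bf Event 1: references.}
Fix $\cB$ with $|\cB|\le12\gamma G$. At most $24\gamma d\beta t$ roots have their index in $\cB$. The roots containing $i$ in block $h$ are independent and uniform as $(i,h)$ varies. So the number of pairs in (a) is a sum of independent indicators with mean at most $24\gamma td$. Apply \eqref{eq:chernoff} with $r=G+t\lambda$, and take a union bound over at most $2^G$ sets $\cB$. The number of pairs is then at most $0.036\,td+1.5(G+t\lambda)$ for every $\cB$. By \eqref{eq:budget}, this is at most $td/20$ when $C_2$ is large.

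\medskip\noindent{\bf Event 2: collisions within $T$.}
Call $(i,h)\in T\times[d]$ \emph{clean} if the root containing $i$ in block $h$ contains no other element of $T$. Reveal the roots of the pairs one at a time. Each coincides with an earlier root from the same block with conditional probability at most $1/\beta$. The number of pairs that are not clean is at most twice the number of coincidences. By \eqref{eq:chernoff}, it is at most $3(td/\beta+t\lambda)$.

\medskip
For the next two events, condition on the strings assigned to $T$. This determines the clean pairs. The strings and signs of the other coordinates remain independent.

\medskip\noindent{\bf Event 3: collisions with a small set.}
For $S\subseteq[n]\setminus T$, let $e_B(S)$ count the pairs $(j,h)\in S\times[d]$ for which the level-$B$ node containing $j$ meets $T$. Each pair contributes independently with probability at most $t/B$. There are at most $n^t\le e^{t\lambda}$ sets $S$ of size $\min\{t,n-t\}$. Apply \eqref{eq:chernoff} with $r=2t\lambda$. By \eqref{eq:budget} and monotonicity in $S$,
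\begin{equation}\label{eq:E3}
e_B(S)\le1.5\Big(\frac{t^2d}B+2t\lambda\Big)\le\frac{2t^2d}B\qquad\text{whenever }|S|\le t .
\end{equation}

\noindent{\bf Event 4: cancellation.}
Define a seminorm and a norm by
\[
F(v):=\sum_{(i,h)\text{ clean}}|I_B(i,h;v)|,\qquad N(v):=\max\{\|v\|_\infty,\ \|v\|_2/\sqrt B\}.
\]
We claim that
\begin{equation}\label{eq:E4}
F(v)\le6\,td\,N(v)\qquad\text{for all $v$ supported on at most $\kappa$ coordinates outside $T$.}
\end{equation}
Fix such a vector $v$ with $N(v)\le1$, and fix a sign $\omega(i,h)$ for each clean pair. Then
\[
\sum_{(i,h)\text{ clean}}\omega(i,h)I_B(i,h;v)=\sum_{j\notin T}\sum_{h\le d}X_{j,h}.
\]
Here $X_{j,h}=\omega(i,h)\sigma_h(j)v_j$ if $j$ shares its level-$B$ node with an $i$ for which $(i,h)$ is clean, and $X_{j,h}=0$ otherwise. There is at most one such $i$.

The variables $X_{j,h}$ are independent, centered and bounded by $1$. Their variances sum to at most $d(t/B)\|v\|_2^2\le td$. Since $e^r\le1+r+r^2$ for $|r|\le1$, the exponential moment of the sum is at most $e^{td}$. Therefore the sum exceeds $3td$ with probability at most $e^{-2td}$.

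There are at most $n^\kappa$ supports of size $\min\{\kappa,n-t\}$. On each, choose a $1/2$-net of the unit ball of $N$, in the norm $N$, with at most $5^\kappa$ points. Take a union bound over the supports, the net points and the at most $2^{td}$ choices of $\omega$. The failure probability is at most
\[
(5n)^\kappa\,2^{td}\,e^{-2td}\le e^{-td}\le e^{-t\lambda}.
\]
Outside this event, $F\le3td$ on every net. Because $F$ is a seminorm, it is at most $6td$ on every unit ball. This proves \eqref{eq:E4}.

\medskip\noindent{\bf Union bound.}
For fixed $t$ and $T$, the total failure probability is at most $4De^{-t\lambda}$. There are at most $L$ scales and $n^t$ sets at scale $t$. Since $n^te^{-t\lambda}\le1/(400LD)$, all events hold with probability at least $0.99$. Part (a) is Event 1.

\medskip\noindent{\bf Deduction of (b).}
Let $u\in\bar K$. Rank the coordinates outside $T$ by decreasing $|u_j|$, and let $\alpha_1\ge\alpha_2\ge\cdots$ be their magnitudes, extended by zeros. Thus $\alpha_r\le u^*(r)$. Let $S_0$ contain the coordinates of rank at most $t$.

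Define $\cP(u)$ to be the set of clean pairs $(i,h)$ whose root contains no element of $S_0$. By Event 2, and by \eqref{eq:E3} at the root level, it misses at most
\[
3(td/\beta+t\lambda)+2td/\beta\le td/20
\]
pairs. For a pair in $\cP(u)$, only coordinates of rank greater than $t$ contribute to the interference, at every level. Fix a level $B$, and split those coordinates into two ranges.

\emph{Ranks from $t+1$ to $B$.} Divide them into consecutive groups of size $t$. Entries in the $b$th group are at most $\alpha_{bt}$. Each pair $(j,h)$ contributes to at most one clean pair. By \eqref{eq:E3} and \eqref{eq:R}, this range contributes at most
\[
\sum_{b=1}^{B/t-1}\alpha_{bt}\,\frac{2t^2d}B\le\frac{2td}B\sum_{r\le B}\alpha_r\le2td\,R(B)
\]
to the sum in (b).

\emph{Ranks greater than $B$.} Divide them into consecutive groups of size $\kappa$, the last possibly shorter. Let $v^1,v^2,\dots$ be the restrictions of $u$ to these groups. The first satisfies $\|v^1\|_\infty\le R(B)$ and
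\[
\|v^1\|_2^2\le\min\{1,\ R(B)\sqrt k\}\le\min\{1,k/B\}=B\,R(B)^2 .
\]
So $N(v^1)\le R(B)$. For $b\ge2$ we have $\|v^b\|_\infty\le\|v^{b-1}\|_1/\kappa$. Using $\kappa\ge B$ and $\kappa\ge k$, we get
\[
\sum_{b\ge2}N(v^b)\le\sqrt{\frac\kappa B}\cdot\frac{\|u\|_1}\kappa\le\sqrt{\frac k{\kappa B}}\le R(B).
\]
By \eqref{eq:E4}, this range contributes at most $12\,td\,R(B)$. Adding the two ranges proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\noindent{\bf Number of rows.}
We have $t\le\zeta_t^{-2}$. Also $t\lesssim\sqrt k/\zeta_t$, because $t\le s\lesssim k/\eps^2$. The definition of $B_t$ therefore gives
\begin{equation}\label{eq:Bt}
B_t\lesssim\min\{\zeta_t^{-2},\ \sqrt k/\zeta_t\}.
\end{equation}
It follows that $R(B)\gtrsim\zeta_t$ at every level. Moreover $B_t/t\lesssim L/\eps^2$, so
\[
D\lesssim\log(2L/\eps)\lesssim L\lesssim\log(2k/\eps),\qquad\lambda\lesssim\log(2n/\eps).
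\]
A comparator at level $B$ has $O(D^2R(B)/\zeta_t)$ rows. By \eqref{eq:Bt},
\[
\kappa_t\,B\,R(B)\le\max\{k,B_t\}\min\{\sqrt k,\sqrt{B_t}\}=\max\{k\sqrt{B_t},\ \sqrt k\,B_t\}\lesssim k/\zeta_t .
\]
Since $d_t\lesssim\kappa_t\lambda/t$, the number of rows on one level, over all blocks of one scale, is at most a constant times
\[
d_t\,B\,\frac{D^2R(B)}{\zeta_t}\lesssim\frac{\lambda D^2k}{t\zeta_t^2}=\frac{16\lambda D^2Lk}{\eps^2}.
\]
There are at most $L$ scales, each with at most $D$ levels. So Part II has $O(k\eps^{-2}\lambda D^3L^2)$ rows. Part I has $O(G/\delta_0)=O(k\eps^{-1}\lambda D^2\sqrt L)$ rows. This gives the stated bound.

\medskip\noindent{\bf Reduction to a single scale.}
The conclusions of Lemmas~\ref{lem:cal} and~\ref{lem:blocks} hold together with probability at least $0.9$. Assume that they do, and let $x,x'\in K$ be points that $A$ does not separate. Take $\mu$ and $\cB$ from Lemma~\ref{lem:cal}, and put $z=x'-\mu x$. Then $z/M\in\bar K$. We will show that
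\begin{equation}\label{eq:goal}
z^*(t)\le\zeta_t\qquad\text{at every scale }t .
\end{equation}
Given this, group the ranks below $s$ dyadically. The remaining ranks contribute at most $z^*(s)\|z\|_1\le\|z\|_1^2/s$. Therefore
\[
\|z\|_2^2\le\sum_{\text{scales }t}t\zeta_t^2+\frac{M^2k}s\le\frac{\eps^2}{16}+\frac{\eps^2}{16}.
\]
Both $x$ and $x'$ are unit vectors, so $|1-\mu|\le\|z\|_2$. Hence $\|x-x'\|_2\le2\|z\|_2\le\eps$, as required.

\medskip\noindent{\bf A majority of pairs are good.}
Suppose that \eqref{eq:goal} fails at scale $t$. Choose a set $T$ of $t$ coordinates with $|z_i|>\zeta_t$, and write $d=d_t$. Call $(i,h)\in T\times[d]$ \emph{good} if it satisfies the following conditions:
\begin{enumerate}
\item[(i)] the root containing $i$ in block $h$ has its index outside $\cB$;
\item[(ii)] $|x_i|\le20R(t)$;
\item[(iii)] $|I_B(i,h;x)|\le280D\,R(B)$ at every level $B$;
\item[(iv)] $|I_{B_t}(i,h;z)|\le280M\,R(B_t)$.
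\end{enumerate}
Condition (i) excludes at most $td/20$ pairs, by Lemma~\ref{lem:blocks}(a). So does (ii), since $\sum_{i\in T}|x_i|\le tR(t)$. For (iii), apply Lemma~\ref{lem:blocks}(b) to $x$. At most $td/20$ pairs lie outside $\cP(x)$, and by Markov's inequality each level excludes at most $td/(20D)$ more. The same argument for $z/M$ shows that (iv) excludes at most $2td/20$ pairs. Thus at least $0.7\,td$ pairs are good. Fix one.

\medskip\noindent{\bf Reading a coordinate from the siblings.}
Let $a_{\rm root}$ and $a_{\rm leaf}$ be the vectors of the root and the leaf containing $i$ in block $h$. For each level $B>\beta t$, let $a_B$ be the vector of the sibling of the node containing $i$. Then
\begin{equation}\label{eq:tel2}
a_{\rm leaf}=a_{\rm root}-\sum_{B>\beta t}a_B ,
\end{equation}
and the right side has at most $D$ terms. By (ii), (iii) and \eqref{eq:R},
\begin{align*}
|\ip{a_{\rm root}}x|&\le|x_i|+|I_{\beta t}(i,h;x)|\le(20\beta+280D)R(\beta t)\le\Lambda R(\beta t),\\
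|\ip{a_B}x|&=|I_{B/2}(i,h;x)-I_B(i,h;x)|\le840D\,R(B)\le\Lambda R(B).
\end{align*}
Thus each of these nodes satisfies the range condition of Lemma~\ref{lem:cal}(b). They all use the reference of the root, whose index lies outside $\cB$ by (i). Since $R(B)\le1/\sqrt t$, inequality \eqref{eq:read} shows that every vector $a$ on the right side of \eqref{eq:tel2} satisfies
\[
|\ip az|\le\frac{\delta_t}\gamma+\frac{\delta_0\Lambda}{\gamma^4\sqrt t}=\frac{\zeta_t}{2D}.
\]
Consequently $|\ip{a_{\rm leaf}}z|\le\zeta_t/2$. On the other hand,
\[
\ip{a_{\rm leaf}}z=\sigma_h(i)z_i+I_{B_t}(i,h;z).
\]
By (iv) and the definition of $B_t$, the last term has absolute value at most $\zeta_t/2$. Hence $|z_i|\le\zeta_t$, contrary to the choice of $T$. This proves \eqref{eq:goal} and the theorem.\qed

\appendix

\section{Proof of Proposition~\ref{prop:gauss}}\label{app:gauss}

Put $b=\lfloor k/(4\eps^2)\rfloor\ge k/(8\eps^2)$ and $\tau=\eps\sqrt{2\log(20m)}$. Call row $r$ \emph{near} if $|A_{r1}|\le\tau$. The expected number of near rows is at most $\tau m\le b/10$. With probability at least $0.9$, there are fewer than $b$ of them.

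In that case, choose a unit vector $v$ supported on $\{2,\dots,b+1\}$ and orthogonal to all near rows, as a function of those rows only. Conditionally on the first column and the near rows, the product of $v$ with any other row is standard normal. With probability at least $0.9$, all these products have absolute value at most $\tau/\eps$.

The vectors $(e_1\pm\eps v)/\sqrt{1+\eps^2}$ then have the same signs under $A$, and their distance is at least $\eps$. They lie in $K$ because $1+\eps\sqrt b\le1+\sqrt k/2\le\sqrt k$.\qed

\section{Proofs of Corollaries~\ref{cor:lp} and~\ref{cor:affine}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
Work on the event used in the proof of Theorem~\ref{thm:main}, with sparsity $k'$. Under the sign constraints, the last constraint in \eqref{eq:lp} says that $\frac1G\sum_p|\ip{g_p}u|=1$. In particular, $u\ne0$. By Lemma~\ref{lem:cal}(a), the vector $\theta x$ is feasible for some $\theta\in(0,2]$. So a solution satisfies $\|u\|_1\le2\sqrt k$.

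We claim that $\|u\|_1\le\sqrt{k'}\|u\|_2$. This is automatic if $k'=n$. If $k'=9k$ and the claim fails, apply Lemma~\ref{lem:cal}(a) to $\sqrt{k'}\,u/\|u\|_1$. It gives $1\le\|u\|_1/\sqrt{k'}\le2/3$, which is impossible. Thus $u/\|u\|_2\in K_{n,k'}$. The sign constraints show that no row separates this point from $x$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Map $u\in\bar K$ to $x=(u,1)/\alpha$, where $\alpha=\sqrt{1+\|u\|_2^2}\in[1,\sqrt2]$. Then $x\in K_{n+1,k'}$ with $k'=\min\{4k,n+1\}$. The sign of a linear function of $x$ is the sign of an affine function of $u$. Use Theorem~\ref{thm:main} with accuracy $\eps/4$.

If $u$ and $u'$ have the same signs, then $\|x-x'\|_2\le\eps/4$. Comparing last coordinates gives $|\alpha-\alpha'|\le\eps/2$. Therefore
\[
\|u-u'\|_2\le\alpha\|x-x'\|_2+|\alpha-\alpha'|\le\eps .\qedhere
\]
\end{proof}

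{\small
\begin{thebibliography}{99}
\bibitem{abk} J. Acharya, A. Bhattacharyya and P. Kamath. Improved bounds for universal one-bit compressive sensing. \emph{ISIT}, 2017.
\bibitem{bfnpw} R. Baraniuk, S. Foucart, D. Needell, Y. Plan and M. Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{bb} P. Boufounos and R. Baraniuk. 1-bit compressive sensing. \emph{CISS}, 2008.
\bibitem{ccf} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem{cmy} J. Chen, A. Mazumdar and M. Yuan. Preprint on lower bounds for one-bit compressed sensing of approximately sparse signals, 2026. (Cited from memory.)
\bibitem{cy} J. Chen and M. Yuan. Optimal quantized compressed sensing via projected gradient descent. Preprint, 2024.
\bibitem{cm} G. Cormode and S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{J. Algorithms} 55, 2005.
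\bibitem{dm} S. Dirksen and S. Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{dms} S. Dirksen, S. Mendelson and A. Stollenwerk. Sharp estimates on random hyperplane tessellations. \emph{SIAM J. Math. Data Sci.} 4, 2022.
\bibitem{ds} S. Dirksen and A. Stollenwerk. Fast binary embeddings with Gaussian circulant matrices: improved bounds. \emph{Discrete Comput. Geom.} 60, 2018.
\bibitem{fpru} S. Foucart, A. Pajor, H. Rauhut and T. Ullrich. The Gelfand widths of $\ell_p$-balls for $0<p\le1$. \emph{J. Complexity} 26, 2010.
\bibitem{gg} A. Garnaev and E. Gluskin. On widths of the Euclidean ball. \emph{Soviet Math. Dokl.} 30, 1984.
\bibitem{gstv} A. Gilbert, M. Strauss, J. Tropp and R. Vershynin. One sketch for all: fast algorithms for compressed sensing. \emph{STOC}, 2007.
\bibitem{gnjn} S. Gopi, P. Netrapalli, P. Jain and A. Nori. One-bit compressed sensing: provable support and vector recovery. \emph{ICML}, 2013.
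\bibitem{jlbb} L. Jacques, J. Laska, P. Boufounos and R. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{kashin} B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Math. USSR Izv.} 11, 1977.
\bibitem{ksw} K. Knudson, R. Saab and R. Ward. One-bit compressive sensing with norm estimation. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\bibitem{lt} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{nakos} V. Nakos. On fast decoding of high-dimensional signals from one-bit measurements. \emph{ICALP}, 2017.
\bibitem{or} S. Oymak and B. Recht. Near-optimal bounds for binary embeddings of arbitrary sets. Preprint, 2015.
\bibitem{pv13} Y. Plan and R. Vershynin. One-bit compressed sensing by linear programming. \emph{Comm. Pure Appl. Math.} 66, 2013.
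\bibitem{pv14} Y. Plan and R. Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.} 51, 2014.
\bibitem{swy} R. Saab, R. Wang and \"O. Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. \emph{Appl. Comput. Harmon. Anal.} 44, 2018.
\bibitem{ycp} X. Yi, C. Caramanis and E. Price. Binary embedding: fundamental limits and fast algorithm. arXiv:1502.05746, 2015.
\end{thebibliography}
}

\end{document}
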